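\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{A short proof of the characterization of fixed points\\
of Poisson shot noise transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Iksanov--Jurek theorem on fixed points of a Poisson shot noise transform
with a response function bounded by $1$ is given an elementary proof. Each
fixed point is matched with a solution of the linearized equation, and that
equation is solved by a maximum principle. Existence, uniqueness and tail
behavior follow without renewal theory, perpetuities or moment assumptions.
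It is also shown that every fixed point is absolutely continuous on
$(0,\infty)$.
\end{abstract}

\section{Introduction and main result}

Write $\mathcal{P}^+$ for the probability distributions on $[0,\infty)$ and
$\LL(\xi)$ for the distribution of a random variable (rv) $\xi$. The
Laplace--Stieltjes transform is abbreviated to LST. Take a Poisson flow
$\{\tau_i\}$ on $(0,\infty)$ of intensity $\lambda>0$, independent copies
$\xi_i$ of a nonnegative rv $\xi$ that are independent of the flow, and a Borel
\emph{response function} $h:(0,\infty)\to[0,1]$. The \emph{shot noise
transform} is
\begin{equation}\label{snt}
\T_{h,\lambda}(\LL(\xi))=\LL\Big(\sum_{i\ge1}\xi_i\,h(\tau_i)\Big),
\end{equation}
defined whenever the series converges a.s. A \emph{fixed point} is a
$\mu\in\mathcal{P}^+$, $\mu\ne\delta_0$, with $\T_{h,\lambda}\mu=\mu$.

Iksanov and Jurek (2002) characterized the fixed points for nonincreasing $h$.
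They described the tails, discussed uniqueness, and proved absolute continuity
on $(0,\infty)$ in most cases. The purpose of this note is to obtain all of
this by a short self-contained argument. Monotonicity of $h$ will not be
needed.

Let $\nu$ be the image of the measure $\lambda\,du$ on $\{h>0\}$ under $h$, and
put
\[
M(\beta)=\int_{(0,1]}x^\beta\,\nu(dx)=\lambda\int_{\{h>0\}}h^\beta(u)\,du,
\quad \beta\ge0,\qquad b=M(0).
\]
These quantities may be infinite. We assume throughout

\medskip\noindent\textbf{Condition A.} $\nu(0,1)>0$, that is, $h$ is not a.e.\
equal to an indicator.

\medskip\noindent
Nothing is lost, since indicators have no fixed points (see Section 2). Under
Condition A the function $M$ is strictly decreasing where it is finite, and the
closed multiplicative group $\G$ generated by the support of $\nu$ is
nontrivial. Thus either $\G=(0,\infty)$, or $\G=a^{\mathbb Z}$ for some
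$a\in(0,1)$; the latter is the \emph{lattice case}.

Let $\mathcal B$ be the class of Laplace exponents of subordinators, that is,
of finite functions
\begin{equation}\label{bern}
H(s)=ds+\int_{(0,\infty)}(1-e^{-sy})\,\Pi(dy),\qquad s>0,
\end{equation}
with $d\ge0$ and $\Pi$ a measure. For $\alpha\in(0,1]$ put
\[
\HH_\alpha=\{H\in\mathcal B:\ H\not\equiv0,\ \ H(rs)=r^\alpha H(s)
\text{ for all }r\in\G,\ s>0\}.
\]
This class always contains the functions $ms^\alpha$, $m>0$. Finally,
$S_\alpha$ denotes a positive stable rv with LST $\exp(-s^\alpha)$, so that
$S_1=1$.

\begin{theorem}\label{main}
\textup{(a)} The transform $\T_{h,\lambda}$ has a fixed point if and only if
$M(\alpha)=1$ for some, necessarily unique, $\alpha\in(0,1]$.

\smallskip\noindent In the remaining parts $\alpha$ is this number.

\smallskip\noindent
\textup{(b)} The transform $\T_{h^\alpha,\lambda}$ has a fixed point $\LL(W)$
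with $\E W=1$ and $\E e^{s_0W}<\infty$ for some $s_0>0$. The fixed points of
$\T_{h,\lambda}$ are exactly the distributions $\mu_H$, $H\in\HH_\alpha$, with
LST
\[
\varphi_H(s)=\E e^{-WH(s)}.
\]

\noindent
\textup{(c)} One has $1-\varphi_H(s)\sim H(s)$ as $s\to0$. If the LST of
$\mu\in\mathcal P^+$ has the same asymptotics, then
$\T_{h,\lambda}^n\mu\to\mu_H$ weakly. In particular, for each $m>0$ there is
exactly one fixed point whose LST satisfies $1-\varphi(s)\sim ms^\alpha$,
namely
\[
\LL\big((mW)^{1/\alpha}S_\alpha\big),\qquad W\text{ and }S_\alpha
\text{ independent}.
\]
If $\alpha=1$ or $\G=(0,\infty)$, there are no other fixed points.

\smallskip\noindent
\textup{(d)} If $\alpha=1$, every fixed point has a finite exponential moment
of some positive order. If $\alpha<1$ and $H(s)=ms^\alpha$, then
\begin{equation}\label{tail}
\lim_{x\to\infty}x^\alpha\mu_H(x,\infty)=\frac{m}{\Gamma(1-\alpha)}.
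\end{equation}
For $\alpha<1$ and arbitrary $H\in\HH_\alpha$, the function
$x^\alpha\mu_H(x,\infty)$ lies between two positive constants on $[1,\infty)$.
With $\Pi$ as in \eqref{bern} and any $y>0$ such that $\Pi\{y\}=0$,
\begin{equation}\label{tail2}
\lim_{x\to\infty,\ x\in y\G}x^\alpha\mu_H(x,\infty)=y^\alpha\,\Pi(y,\infty).
\end{equation}

\noindent
\textup{(e)} Every fixed point is absolutely continuous on $(0,\infty)$. Its
mass $q$ at zero is $0$ if $b=\infty$. If $b<\infty$, then $q$ is the unique
root in $(0,1)$ of $q=e^{-b(1-q)}$.
\end{theorem}

\begin{remark}
Theorem \ref{main} is not a transcription of the statement in Iksanov and Jurek
(2002). I have worked from the abstract of that paper and from later accounts
of it, not from its full text. The theorem is therefore formulated so as to
settle each assertion of that abstract for every response function bounded by
$1$, with no side conditions.
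\end{remark}

\begin{remark}
The restriction in the last sentence of (c) cannot be dropped. For $\lambda=1$
and $h=\frac14 1_{(0,2)}$ one has $\alpha=1/2$, and $\HH_{1/2}$ contains
$H(s)=\sum_{k\in\mathbb Z}2^k(1-\exp(-4^{-k}s))$. By \eqref{tail2},
$x^{1/2}\mu_H(x,\infty)$ has no limit. Periodic solutions of this kind go back
to Durrett and Liggett (1983).
\end{remark}

The idea of the proof is as follows. At zero, the equation for a fixed point
differs from a linear one by a quadratic term. A crude power bound makes the
iterates of this term summable, and their sum turns the fixed point into an
exact solution $H$ of the linear equation. Both the exponent $\alpha$ and the
fixed point itself are then read off from $H$.

Section 2 fixes notation and lists the textbook facts that are used. Section 3
contains four lemmas, and Section 4 the proof of the theorem. Earlier work and
the origin of the ideas are discussed in Section 5.

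\section{Notation and preliminary facts}

For a nonnegative Borel function $u$ on $(0,\infty)$ put
\[
Tu(s)=\int\big(1-e^{-u(sx)}\big)\,\nu(dx),\qquad Qu(s)=\int u(sx)\,\nu(dx).
\]
Both operators preserve order, and their values on $(0,R]$ depend only on the
restriction of $u$ to $(0,R]$. Clearly
\begin{equation}\label{basic}
Tu\le Qu,\qquad |Tu-Tv|\le Q|u-v|,\qquad Q(s^\gamma)=M(\gamma)s^\gamma,
\end{equation}
where the middle inequality is for finite $Tu$ and $Tv$. We write $T_\alpha$
for the operator $T$ built from $h^\alpha$. The \emph{exponent} of a
distribution with LST $\varphi$ is $\Phi=-\log\varphi$.

\medskip\noindent
\textbf{(F1)} If $\xi$ has exponent $\Phi$, then the series in \eqref{snt} has
exponent $T\Phi$. The same formula holds for negative $s$, with the value
$-\infty$ allowed. This is the exponential formula for Poisson processes
(Kingman (1993), Sections 3.2 and 5.3).

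\smallskip\noindent
\textbf{(F2)} Functions in $\mathcal B$ are nondecreasing and concave. A finite
pointwise limit $H$ of such functions with $H(0+)=0$ lies in $\mathcal B$. If
$H\in\mathcal B$ and $W\ge0$, then $\E e^{-WH(s)}$ is the LST of the
corresponding subordinator at an independent time $W$ (Schilling, Song and
Vondra\v cek (2012), Chapters 3 and 5).

\smallskip\noindent
\textbf{(F3)} If the Laplace transforms of measures on $[0,\infty)$ converge to
a finite limit for all $s>0$, then the measures converge vaguely to a measure
whose transform is that limit (Feller (1971), Section XIII.1).

\smallskip\noindent
\textbf{(F4)} A Galton--Watson tree with Poisson offspring of mean
$c\in(1,\infty)$ is finite with probability equal to the root in $(0,1)$ of
$z=e^{-c(1-z)}$. Let $Z_n^*$ be the number of vertices of generation $n$ that
have an infinite line of descent. When the tree is infinite, $Z_n^*/c^n$ has
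a.s.\ a positive limit (Athreya and Ney (1972), Sections I.5, I.6 and I.12).

\medskip
By (F1), a distribution $\mu\neq\delta_0$ is a fixed point if and only if its
exponent satisfies
\begin{equation}\label{fp}
\Phi=T\Phi.
\end{equation}
If Condition A fails, \eqref{fp} reads $\Phi=b(1-e^{-\Phi})$. This allows at
most two values of $\Phi$, so $\Phi\equiv0$ by continuity.

For $H\in\HH_\alpha$ the function $H(s)/s^\alpha$ is positive, continuous and
multiplicatively periodic. Hence it lies between two positive constants.

\section{Auxiliary results}

\begin{lemma}\label{decay}
Let $g$ be positive and nondecreasing on $(0,s_0]$, and let $Qg\le Kg$ there
for some $K>0$. If $\beta>0$ and $M(\beta)>K$, then $g(s)=O(s^\beta)$ as
$s\to0$.
\end{lemma}

\begin{proof}
Choose $\varepsilon,\theta\in(0,1)$ with
$\theta\int_{[\varepsilon,1]}x^\beta\nu(dx)>K$, and put $F(s)=g(s)/s^\beta$.
For $s\le s_0$ we have
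\[
\int_{[\varepsilon,1]}F(sx)\,x^\beta\,\nu(dx)\le KF(s),
\]
so $F(sx)\le\theta F(s)$ for some $x\in[\varepsilon,1]$. This yields points
$s_{n+1}\in[\varepsilon s_n,s_n]$ with $F(s_n)\le\theta^nF(s_0)$. As $F$ is
bounded away from zero on compact subsets of $(0,s_0]$, we have $s_n\to0$. For
$s\in[s_{n+1},s_n]$,
\[
g(s)\le g(s_n)\le F(s_0)s_n^\beta\le F(s_0)\varepsilon^{-\beta}s^\beta.
\qedhere
\]
\end{proof}

The next lemma solves the linear equation.

\begin{lemma}\label{linear}
Let $\alpha>0$ satisfy $M(\alpha)\le1<M(\beta)$ for all $\beta\in(0,\alpha)$.
Let $H$ be positive, nondecreasing and concave on $(0,\infty)$, with $QH=H$.
Then $M(\alpha)=1$, and $H(rs)=r^\alpha H(s)$ for all $r\in\G$ and $s>0$.
\end{lemma}

\begin{proof}
Fix $a<1$ in the support of $\nu$. Put $\kappa=\sup_sH(as)/H(s)\in(0,1]$, and
choose $s_n$ with $H(as_n)/H(s_n)\to\kappa$. The functions
$H_n(s)=H(s_ns)/H(s_n)$ are nondecreasing and concave, and lie between
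$\min(1,s)$ and $\max(1,s)$. By Helly's theorem a subsequence converges
pointwise to a function $G$ with the same properties. In particular $G$ is
continuous.

The functions $H_n$ and $\kappa H_n-H_n(a\,\cdot)$ are nonnegative and fixed by
$Q$. By Fatou's lemma, $G$ and $D=\kappa G-G(a\,\cdot)\ge0$ satisfy
\[
QG\le G,\qquad QD\le D.
\]
If $D(s)=0$, then $QD(s)=0$, and so $D(as)=0$, because $D$ is continuous and
$a$ is in the support. Since $D(1)=0$, we get $D(a^k)=0$ for all $k\ge0$. Thus
$G(a^k)=\kappa^k$. On the other hand, Lemma \ref{decay} gives
$G(s)=O(s^\beta)$ for every $\beta\in(0,\alpha)$. Hence $\kappa\le a^\alpha$.

We have shown that $H(sx)\le x^\alpha H(s)$ for all $x$ in the support of
$\nu$, the case $x=1$ being trivial. Therefore
\[
H(s)=\int H(sx)\,\nu(dx)\le M(\alpha)H(s)\le H(s).
\]
So $M(\alpha)=1$, and for each $s$ we have $H(sx)=x^\alpha H(s)$ for
$\nu$-a.e.\ $x$. By continuity this extends to the support of $\nu$, and then
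to $\G$.
\end{proof}

The remaining two lemmas lead back from the linear equation to \eqref{fp}.

\begin{lemma}\label{exist}
Let $M(\alpha)=1$, $\Psi_0(s)=s$ and $\Psi_{n+1}=T_\alpha\Psi_n$. On
$(0,\infty)$ the functions $\Psi_n$ decrease to the exponent $\Psi$ of an rv
$W$. Moreover, $T_\alpha\Psi=\Psi$, $\E W=1$, and $\E e^{s_0W}<\infty$ for some
$s_0>0$.
\end{lemma}

\begin{proof}
By (F1), $\Psi_n$ is the exponent of $\rho_n=\T^n_{h^\alpha,\lambda}\delta_1$,
and we use it for $s$ of either sign. Each $\rho_n$ has mean $1$, so
$\Psi_n(s)\le s$ by Jensen's inequality. In particular $\Psi_1\le\Psi_0$, and
so $\Psi_n$ decreases on $(0,\infty)$ to some $\Psi\ge0$.

Since $0<M(2\alpha)<1$, there is $C>0$ with $(C+4)M(2\alpha)=C$. Put
$s_0=\min(1/2,1/C)$. We claim that
\begin{equation}\label{sandwich}
s-Cs^2\le\Psi_n(s)\le s,\qquad |s|\le s_0.
\end{equation}
This holds for $n=0$. If it holds for $n$ and $|t|\le s_0$, then $y=t-Ct^2$
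satisfies $|y|\le2|t|\le1$, whence
\[
1-e^{-\Psi_n(t)}\ge1-e^{-y}\ge y-y^2\ge t-(C+4)t^2.
\]
Put $t=sx^\alpha$ and integrate against $\nu(dx)$ to obtain \eqref{sandwich}
for $n+1$.

By \eqref{sandwich}, $\Psi(s)\sim s$ as $s\downarrow0$. So (F3) shows that
$\rho_n$ converges weakly to a distribution $\LL(W)$ with exponent $\Psi$ and
mean $1$. Dominated convergence, with majorant $sx^\alpha$, gives
$T_\alpha\Psi=\Psi$. Finally,
$\E e^{s_0W}\le\liminf_n e^{-\Psi_n(-s_0)}\le e^{s_0+Cs_0^2}$.
\end{proof}

\begin{lemma}\label{attract}
Let $M(\alpha)=1$ and $H\in\HH_\alpha$. Then $\Psi\circ H$ satisfies
\eqref{fp}. If $u\ge0$ is continuous on $(0,\infty)$ and $u(s)\sim H(s)$ as
$s\to0$, then $T^nu\to\Psi\circ H$ pointwise.
\end{lemma}

\begin{proof}
The scaling property of $H$ gives $QH=H$ and $T(v\circ H)=(T_\alpha v)\circ H$
for every $v\ge0$. Hence $T(\Psi\circ H)=\Psi\circ H$, and
$T^nH=\Psi_n\circ H\to\Psi\circ H$.

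Given $\varepsilon,R>0$, there is $C$ with
$|u-H|\le\varepsilon H+Cs^{2\alpha}$ on $(0,R]$. By \eqref{basic}, all $T^nu$
are finite there and
\[
|T^nu-T^nH|\le\varepsilon H+CM(2\alpha)^ns^{2\alpha}.
\]
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\textbf{Parts (a) and (b).}
Suppose that $M(\alpha)=1$ with $\alpha\in(0,1]$. Lemma \ref{exist} provides
$W$. For $H\in\HH_\alpha$, the function $\varphi_H=e^{-\Psi\circ H}$ is an LST
by (F2), and $\mu_H$ is a fixed point by Lemma \ref{attract}.

Conversely, let $\Phi$ be the exponent of an arbitrary fixed point, and put
$f=1-e^{-\Phi}$. Then $f\in\mathcal B$, $0<f<\Phi$, and $\Phi(s)/f(s)\to1$ as
$s\to0$. Equation \eqref{fp} becomes
\[
Qf=\Phi.
\]
For $x\le1$ we have $xf(s)\le f(sx)\le f(s)$, so $M(1)f\le\Phi\le M(0)f$. It
follows that $M(1)\le1<M(0)$. Define
\[
\alpha=\inf\{\beta\ge0:\ M(\beta)\le1\}.
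\]
Monotone convergence gives $M(\alpha)\le1$, and so $\alpha\in(0,1]$.

Put $\beta=3\alpha/4$ and $\gamma=2\beta$, so that $M(\beta)>1>M(\gamma)$. Take
$K\in(1,M(\beta))$. Near zero $Qf=\Phi\le Kf$, so $f$ and $\Phi$ are
$O(s^\beta)$ by Lemma \ref{decay}. Since $\Phi-f\le\Phi^2/2$, for each $R$
there is $C$ with $0\le\Phi-f\le Cs^\gamma$ on $(0,R]$. On that interval
\[
0\le Q^{n+1}f-Q^nf=Q^n(\Phi-f)\le CM(\gamma)^ns^\gamma .
\]
Consequently $Q^nf$ increases to a finite function $H$ on $(0,\infty)$, and
\begin{equation}\label{H}
QH=H,\qquad \Phi\le H,\qquad H(s)=\Phi(s)+O(s^\gamma)\quad\text{as }s\to0.
\end{equation}
By Fubini's theorem each $Q^nf$ has the form \eqref{bern}. Hence
$H\in\mathcal B$ by (F2).

Lemma \ref{linear} now shows that $M(\alpha)=1$ and $H\in\HH_\alpha$. Since
$\gamma>\alpha$, \eqref{H} gives $\Phi\sim H$ at zero. By Lemma \ref{attract},
$\Phi=T^n\Phi\to\Psi\circ H$. Thus the fixed point is $\mu_H$.

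\medskip\noindent\textbf{Part (c).}
Since $\E W=1$, we have $1-\varphi_H\sim H$. The convergence is Lemma
\ref{attract} applied to the exponent of $\mu$, together with (F3). It implies
that $\mu_H$ is the only fixed point with these asymptotics. For
$H(s)=ms^\alpha$, the function $\varphi_H$ is the LST of
$(mW)^{1/\alpha}S_\alpha$.

If $\G=(0,\infty)$, every $H\in\HH_\alpha$ equals $H(1)s^\alpha$. If
$\alpha=1$, then $H(s)/s$ is periodic and, by concavity, nonincreasing. So it
is constant.

\medskip\noindent\textbf{Part (d).}
For $\alpha=1$ the fixed points are $\LL(mW)$, and (b) applies.

Let $\alpha<1$. Then $d=\lim_{s\to\infty}H(s)/s=0$ in \eqref{bern}, so $H(s)/s$
is the Laplace transform of $y\mapsto\Pi(y,\infty)$. The scaling of $H$ gives
$\Pi(y/r,\infty)=r^\alpha\Pi(y,\infty)$ for $r\in\G$. In particular
$\Pi(y,\infty)>0$ for all $y>0$. As $r\to0$ in $\G$, part (c) yields
\[
\int_0^\infty e^{-sy}\,r^{-\alpha}\mu_H(y/r,\infty)\,dy
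=\frac{1-\varphi_H(rs)}{r^\alpha s}\longrightarrow\frac{H(s)}{s}.
\]
By (F3), the integrals of $r^{-\alpha}\mu_H(y/r,\infty)$ over bounded intervals
converge to those of $\Pi(y,\infty)$. These functions of $y$ are monotone, so
they converge at each continuity point of the limit. This is \eqref{tail2}, and
the two-sided bound follows from it by monotonicity of the tail.

If $H(s)=ms^\alpha$, then $\Pi(y,\infty)=my^{-\alpha}/\Gamma(1-\alpha)$, and in
the same argument $r$ may run through all of $(0,\infty)$. This gives
\eqref{tail}.

\medskip\noindent\textbf{Part (e).}
Let $\mu_H=\LL(\xi)$ have exponent $\Phi$, and put
$\ell=\Phi(\infty)\in(0,\infty]$. Then $q=\mu_H\{0\}=e^{-\ell}$, and monotone
convergence in \eqref{fp} gives $b=\ell/(1-e^{-\ell})$. The right-hand side is
a continuous increasing bijection of $(0,\infty]$ onto $(1,\infty]$. This
proves the assertion about $q$, and shows that $q$ depends continuously on
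$b\in(1,\infty]$.

Take $\varepsilon\in(0,1)$ so small that the finite measure
$\nu_\varepsilon=(1-\varepsilon)\nu|_{[\varepsilon,1]}$ has mass
$b_\varepsilon>1$. Splitting $\nu$ into $\nu-\nu_\varepsilon$ and
$\nu_\varepsilon$ in \eqref{fp} gives
\begin{equation}\label{split}
\xi\overset{d}{=}\eta+\sum_{i=1}^NA_i\xi_i ,
\end{equation}
with all rvs on the right independent. Here $N$ is Poisson with mean
$b_\varepsilon$, the $A_i$ have distribution $\nu_\varepsilon/b_\varepsilon$,
and the $\xi_i$ are copies of $\xi$. The rv $\eta$ is the shot noise built from
$\nu-\nu_\varepsilon\ne0$. It is infinitely divisible with a nonzero L\'evy
measure, hence nondegenerate. Its characteristic function $\chi$ therefore
satisfies $|\chi|<1$ on some interval $(0,\delta]$, and so $|\chi|\le e^{-c}$
on $[\varepsilon\delta,\delta]$ for some $c>0$.

Consider a Galton--Watson tree with offspring distribution $\LL(N)$ and
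independent copies of $A_1$ on its edges. Let $L_v$ be the product of these
weights along the path from the root to $v$, and let $|v|$ be the generation of
$v$. Iterating \eqref{split}, we get
\[
\xi\overset{d}{=}\sum_{|v|<n}L_v\eta_v+\sum_{|v|=n}L_v\xi_v,\qquad
\E\sum_{|v|=n}L_v^\alpha\le(1-\varepsilon)^n,
\]
where the $\eta_v$ and $\xi_v$ are independent copies of $\eta$ and $\xi$,
independent of the weighted tree. Since $1-\varphi_H\le H$ and $L_v\in\G$,
\[
1-\E\exp\Big(-\sum_{|v|=n}L_v\xi_v\Big)\le\E\sum_{|v|=n}H(L_v)
\le(1-\varepsilon)^nH(1)\to0.
\]
Hence $\xi\overset{d}{=}\sum_vL_v\eta_v$. Also $\sum_vL_v^\alpha<\infty$ a.s.,
so a.s.\ $L_v\to0$ along every infinite line of descent.

Condition on the weighted tree, and let $|t|\ge\delta\varepsilon^{-n}$. Every
vertex $v$ of generation $n$ has $|t|L_v\ge\delta$. Along an infinite line of
descent from $v$, this quantity decreases to zero by factors of at least
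$\varepsilon$. So it takes a value in $[\varepsilon\delta,\delta]$, and
different $v$ give different vertices at which this happens. The conditional
characteristic function of $\sum_vL_v\eta_v$ thus satisfies
\[
\Big|\prod_v\chi(tL_v)\Big|\le e^{-cZ_n^*},\qquad
|t|\ge\delta\varepsilon^{-n}.
\]
When the tree is infinite, $\sum_n\varepsilon^{-n}e^{-cZ_n^*}<\infty$ a.s.\ by
(F4). The conditional characteristic function is then integrable, and the
conditional distribution has a density.

It follows that $\mu_H(B)\le q_\varepsilon$ for every Lebesgue null Borel set
$B$, where $q_\varepsilon$ is the probability that the tree is finite. As
$\varepsilon\to0$ we have $b_\varepsilon\to b$, and so $q_\varepsilon\to q$ by
(F4). Applying the bound to $B\cup\{0\}$, we conclude that
$\mu_H(B\setminus\{0\})=0$. \qed

\section{Comments and references}

\noindent\textbf{5.1. Other proofs.}
The transform \eqref{snt} is a smoothing transform in the sense of Durrett and
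Liggett (1983), possibly with infinitely many weights. The representation of
fixed points as stable or semistable mixtures is theirs; see also Liu (1998).

Iksanov (2004) treats infinitely many weights. For regular variation he uses a
selection argument taken from Iksanov and Jurek (2002), together with the
theory of the integrated Cauchy functional equation. For existence he uses
Lyons' change of measure and the Goldie--Maller criterion for perpetuities.
Alsmeyer, Biggins and Meiners (2012, Section 3) report an error in his
treatment of $\alpha<1$. Their own classification, which allows far more
general weights than ours, uses multiplicative martingales, stopping lines and
limit theorems for general branching processes. It takes the existence of
$\alpha$ as a hypothesis, and its assumption (A4) implies
$\int x^\alpha|\log x|\,\nu(dx)<\infty$.

Here these tools are replaced by Lemmas \ref{decay}--\ref{attract}, and neither
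hypothesis is made. For example, let
\[
\nu(dx)=c\,x^{-\beta-1}\log^{-2}(e/x)\,dx,\qquad 0<\beta\le1 .
\]
Then $M(\beta)=c$ and $M=\infty$ on $[0,\beta)$. For $c=1$ the theorem applies
with $\alpha=\beta$, although the logarithmic moment is infinite. For $c<1$
there is no fixed point, although $M(1)<1<M(0)$.

\medskip\noindent\textbf{5.2. Origin of the ideas.}
In logarithmic coordinates, \eqref{fp} is a convolution equation of the kind
studied for traveling waves by Diekmann and Kaper (1978); see also Carr and
Chmaj (2004). Starting from an a priori decay bound and exploiting the
quadratic remainder is their strategy, which they complete with Tauberian
theorems. Monotone iteration between barriers, as in Lemma \ref{exist}, is also
standard in that field.

Associating an exact solution of the linearized equation with a solution of the
nonlinear one has precedents as well. Guo, Wang and Zhou (2026) do so for
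entire solutions of the Fisher--KPP equation, and Gu and Lau (1984) study the
linear equation with a small error term. The function $Q^nf(s)$ is the
expectation of the sum $\sum_{|v|=n}f(sL_v)$ over the full weighted tree. Sums
of this form are central in Alsmeyer, Biggins and Meiners (2012).

Lemma \ref{linear} is a special case of the theorems of Deny (1960) and of Lau
and Rao (1982). Its proof adapts the familiar device of translating to a point
where a supremum is nearly attained. The contribution of this note is to
combine these ideas so that the whole classification reduces to a few
elementary estimates.

\medskip\noindent\textbf{5.3. Absolute continuity.}
For general weights, results of this type under various additional assumptions
are due to Biggins and Grey (1979), Polots'kiy (2009), and Damek and Mentemeier
(2018), among others. The proof of (e) avoids such assumptions by using the
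splitting property of the Poisson flow. One part of the flow forms a
supercritical tree, and the other supplies independent noise at each vertex.

\end{document}
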